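# Exponentially convergent multipatch method for initial data of many black holes

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a Green's function method on spherical patches for conformally flat initial data of any number $N$ of excised black holes, and prove that it converges exponentially in the multipole order. In the variable $\psi^{-2}$ the equilibrium apparent horizon conditions are linear, and we construct a Green's function that satisfies them exactly. The method converges locally to every nondegenerate solution, close binaries included. For well separated, slowly moving holes, and for all horizon lapses outside a discrete set, we also prove that the solution exists and that an explicit starting guess suffices. The constants are then independent of $N$ and of the mass ratios. Accuracy $\varepsilon$ costs $O(N\Lambda^2\ln^8(1/\varepsilon))$ operations, where $e^\Lambda$ is the ratio of the size of the system to the smallest excision radius. No numerical experiments are reported.

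## I. Introduction

Black hole simulations now range from binaries to clusters with a hundred members [1]. Each starts from the solution of a nonlinear elliptic problem. For holes in quasiequilibrium, a standard choice is the Isenberg-Wilson-Mathews (IWM) system [2] with the horizon boundary conditions of Cook and Pfeiffer [3].

Uryū and Tsokaros [4] solved this problem in their code COCAL by extending the Komatsu-Eriguchi-Hachisu iteration [5] to overlapping spherical patches. Their tests with one and two holes showed second order convergence. Later versions raised the order of some formulas and were parallelized [6].

Spectral solvers [7] converge much faster for binaries, but their rates are observed rather than proved. For puncture data, logarithmic terms at infinity are known to make the spectral rate algebraic [8]. Data for many holes have been computed with punctures and fixed order multigrid methods [1,9].

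On the rigorous side, there are existence theorems for the constraints with horizon boundaries, without the lapse equation [10]. There are also finite element estimates for the constraints [11] and a posteriori bounds for punctures [12]. We know of no published convergence proof for a solver of the full IWM excision problem, and of no error or cost bound uniform in $N$.

This paper supplies both. A three dimensional scheme of order $q$ needs about $\varepsilon^{-3/q}$ grid points. The method below needs a power of $\ln(1/\varepsilon)$ operations per hole. It keeps the spherical patches, multipole expansions and radial Green's functions of [4], and it imposes the horizon conditions through a new Green's function.

Several ingredients are borrowed:

- Smooth splitting of a source among centers is due to Becke and Dickson, and a related splitting is used for binaries [13].
- The windows are Ehrenpreis cutoffs [14].
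- The coarse grid correction is that of Brakhage and Atkinson [15].
- Distant patches are summed by a tree code with sampling spheres [16].

Section II describes the method and Sec. III estimates its errors. Section IV proves the theorems on black hole data and counts the operations. The appendices treat the Green's function, the single black hole, and analyticity. Units are such that $G=c=1$.

## II. Numerical method

### A. Equations and boundary conditions

The slice $\Sigma$ is $\mathbb R^3$ with $N\ge2$ balls removed. Their boundaries $S_a$ have centers $c_a$, radii $r_a$ and flat unit normals $s$ pointing into $\Sigma$. Write $(\mathbb L\beta)_{ij}=\partial_i\beta_j+\partial_j\beta_i-\frac23\delta_{ij}\,{\rm div}\,\beta$. The IWM equations for the conformal factor, lapse and shift are

$$\Delta\psi=-\frac{\psi^5|\mathbb L\beta|^2}{32\alpha^2},\qquad \Delta(\alpha\psi)=\frac{7\psi^5|\mathbb L\beta|^2}{32\alpha},\qquad \partial^j\Big(\frac{\psi^6}{\alpha}(\mathbb L\beta)_{ij}\Big)=0,\tag{1}$$

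with $(\psi,\alpha,\beta)\to(1,1,0)$ at infinity. The apparent horizon (AH) conditions on $S_a$ are

$$\partial_r\psi+\frac{\psi}{2r_a}=-\frac{\psi^3(\mathbb L\beta)_{rr}}{8\alpha},\qquad \alpha=n_0,\qquad \beta=\frac{n_0}{\psi^2}s+\beta_a .\tag{2}$$

Here $n_0>0$, and the rigid motion $\beta_a=v_a+\Omega_a\times(x-c_a)$ carries the orbital velocity and the spin. We also allow the Dirichlet conditions $(\psi,\alpha,\beta)=(n_1,n_0,\beta_a)$ with $n_1>0$. These are the two sets of conditions used in [4].

Set $w=\psi^{-2}$, $u=(w,\alpha,\beta)$ and $u_\infty=(1,1,0)$. Then Eq. (1) becomes $\mathcal Lu=F(u)$, that is,

$$\begin{aligned}\Delta w&=\frac{3|\nabla w|^2}{2w}+\frac{|\mathbb L\beta|^2}{16\alpha^2w},\\ \Delta\alpha&=\frac{\nabla w\cdot\nabla\alpha}{w}+\frac{|\mathbb L\beta|^2}{4\alpha w^2},\\ \Delta\beta+\tfrac13\nabla\,{\rm div}\,\beta&=\mathbb L\beta\cdot\Big(\frac{3\nabla w}{w}+\frac{\nabla\alpha}{\alpha}\Big).\end{aligned}\tag{3}$$

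The source $F$ is quadratic in $\nabla u$, with coefficients analytic for $w,\alpha>0$. Multiplying the first condition in (2) by $-2r_a\psi^{-3}$ turns (2) into

$$B_au:=\Big(r_a\partial_rw-w-\frac{r_a}{4n_0}(\mathbb L\beta)_{rr},\ \ \alpha,\ \ \beta-n_0ws\Big)=q_a,\tag{4}$$

with $q_a=(0,n_0,\beta_a)$. **These conditions are linear in $u$.** In the Dirichlet case we put $B_au=u$ and $q_a=(n_1^{-2},n_0,\beta_a)$.

Place the origin at $c_1$ and define

$$d_a=|x-c_a|,\quad \rho=\min_ad_a,\quad D_{ab}=|c_a-c_b|,\quad D=\max D_{ab},\quad \Lambda=\ln\frac{D}{\min r_a},$$

$$\sigma=\max_a\sum_{b\ne a}\frac{r_b}{D_{ab}},\qquad v=\max_a(|v_a|+r_a|\Omega_a|).$$

Thus $\sigma$ measures the Newtonian potential that one hole feels from the others. Errors are measured in the norm

$$\|u\|_X=\sup_\Sigma\Big(\frac{|u|}{U}+\frac{|\nabla u|}{g}\Big),\qquad U=\sum_a\frac{r_a}{d_a},\qquad g=\sum_a\frac{r_a}{d_a^2}.$$

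All holes other than the nearest one have $d_b\ge D_{ab}/2$, where $a$ labels the nearest. Hence $\rho g\le U\le1+2\sigma$.

A *solution* means a smooth solution of (3) and (4) with $\|u-u_\infty\|_X<\infty$ and with $w,\alpha$ bounded away from zero. It is *nondegenerate* if the linearized problem has no nonzero solution of finite $X$ norm.

### B. Coordinate patches

Fix $R\ge3$ and assume $D_{ab}\ge\frac43R(r_a+r_b)$. The *hole patch* $a$ is the shell $r_a\le d_a\le Rr_a$. Hole patches are disjoint, and $d_a/3\le\rho\le d_a$ on each.

The rest of $\Sigma$ is covered by *ball patches*. Take the maximal dyadic cubes $Q$ with $20\,{\rm diam}\,Q\le\min_Q\rho$. Keep those containing a point where $d_a\ge Rr_a/2$ for all $a$. Surround each by the concentric ball of radius ${\rm diam}\,Q$.

Maximality gives $\rho/42\le{\rm diam}\,Q\le\rho/20$ on $Q$. So each patch meets a bounded number of others, and every ball patch lies in $d_a\ge0.46Rr_a$ for all $a$.

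Label the patches by $j$, holes first, with centers $c_j$ and outer radii $R_j$. For independent $X_i$ uniform on $[-1,1]$, define the spline

$$\theta(t)={\rm Prob}\Big[\tfrac34+\tfrac18\Big(X_0+\frac{X_1+\dots+X_m}{m}\Big)>t\Big].$$

It equals 1 for $t\le1/2$ and 0 for $t\ge1$. Letting each derivative act on a different factor of the convolution gives

$$|\theta^{(k)}|\le4(8m)^{k-1},\qquad1\le k\le m.\tag{5}$$

With $\theta_j=\theta(|x-c_j|/R_j)$, the windows $\omega_j=\theta_j\prod_{i<j}(1-\theta_i)$ sum to one on $\Sigma$. They replace the sharp excision of the companion in [4]. Their Lipschitz constants do not depend on $m$.

### C. Elliptic equation solver

Let $\Gamma$ be the inverse of $\mathcal L$ in free space. It is the Newtonian potential for $w$ and $\alpha$. For a shift source $f$ it gives

$$\beta=\tfrac78V-\tfrac18(x^k\nabla V_k-\nabla W),\qquad\Delta V=f,\qquad\Delta W=x\cdot f.$$

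The kernel of $\Gamma$ is homogeneous of degree $-1$. The following lemma is proved in Appendix A.

**Lemma 1.** *Take $r_a=1$, and let $h$ be the value of $B_a$ on a $W^{2,12}$ function, with the corresponding trace norm. Every $h\in C^2(S_a)$ is of this type. Outside $S_a$ there is exactly one decaying solution $P_ah$ of $\mathcal Lu=0$, $B_au=h$. It obeys*

$$\|P_ah\|_{W^{2,12}(1<r<3)}\le C\|h\|,\qquad|\partial^kP_ah|\le C_k\|h\|\,r^{-1-k}\quad(r\ge2).$$

*It has a closed form when $h$ is a finite sum of spherical harmonics.*

We use $G_j=\Gamma$ on ball patches. On hole patches we use $G_a=\Gamma-P_aB_a\Gamma$, which satisfies $B_aG_a=0$.

The unknown is a list $z=(f_j,h_a)$ of a source on each patch and boundary data on each sphere. It represents the field

$$u[z]=u_\infty+\sum_jG_jf_j+\sum_aP_ah_a.\tag{6}$$

The part of (6) that reaches hole $a$ from the other patches is $u_a^{\rm in}[z]=\sum_{j\ne a}G_jf_j+\sum_{b\ne a}P_bh_b$. We solve $z=\Phi(z)$, where

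$$\Phi(z)=\Big(\omega_jF(u[z]),\ \ q_a-B_a(u_\infty+u_a^{\rm in}[z])\Big).\tag{7}$$

### D. Grids and multipole expansion

On each patch we use $L+1$ Chebyshev radii, $L+1$ Gauss-Legendre zenith angles and $2L+1$ equally spaced azimuths. We take $m=2\lfloor\kappa L\rfloor$ with a small constant $\kappa>0$.

The operator $\Pi_L$ interpolates in $r$ and computes the multipoles $\ell\le L$ by this angular quadrature, one Cartesian component at a time. On $S_a$ only the angular step is used. On patches with $|c_j|>2^LD$ we set $\Pi_L=0$. The range of $\Pi_L$ is called $Z_L$.

The angular step is hyperinterpolation. For a positive quadrature rule exact to degree $2L$ on the sphere, its norm on continuous functions is $O(L^{1/2})$ [17]. So $\Pi_L$ has norm $O(L^{1/2}\ln L)$ on each patch.

Sources in $Z_L$ are sums of terms $r^kY_{\ell m}$. Their radial Green's integrals are powers of $r$, possibly with a logarithm, and are evaluated exactly.

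### E. Iteration procedure

One step consists of the following.

1. Compute the expansions of $G_jf_j$ and $P_ah_a$ from $z^{(n)}\in Z_L$.
2. Sum these fields and their gradients at the grid points.
3. Evaluate (7) there and apply $\Pi_L$.
4. Update by
$$z^{(n+1)}=z^{(n)}+M\big(\Pi_L\Phi(z^{(n)})-z^{(n)}\big),\qquad M=(I-K_0)^{-1}.\tag{8}$$

The operator $K_0$, specified in Sec. IV, approximates $\Phi'$ and has its range in a fixed coarse space $Z_{L_0}$. Since $M=I+MK_0$, the iterates stay in $Z_L$, and only coarse linear systems are solved.

## III. Convergence

Throughout this section $z$ lies in a bounded convex set on which $w$ and $\alpha$ are bounded below. Constants $C$ depend only on these bounds, on $n_0,n_1$, and on upper bounds for $\sigma$ and $v$. Constants $C_R$ may also depend on $R$. Neither depends on $N$, $L$, $m$, or otherwise on the configuration.

### A. Weighted estimates

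Put $t_{ab}=d_a/D_{ab}$ and $y=\sum_ay_a$, where, for $d_a\ge r_a$,

$$y_a=\frac{r_a}{d_a^3}\Big[\Big(\frac{r_a}{d_a}\Big)^{1/2}+\frac1\sigma\sum_{b\ne a}\frac{r_b}{D_{ab}}\frac{t_{ab}^{1/2}}{1+t_{ab}}\Big].$$

The norm $\|z\|$ is the larger of $\sup_j\sup|f_j|/y$ and $\max_a\|h_a\|_{C^2}$, with $S_a$ scaled to the unit sphere. On a ball of radius $\rho/2$, each $d_a$, and therefore each weight, varies by a bounded factor.

**Lemma 2.** *For $k=1,2$,*

$$\int_\Sigma\frac{y_a(x')\,d^3x'}{|x-x'|^k}\le\frac{Cr_a}{d_a(x)^k}.\tag{9}$$

*Moreover,*

$$g^2\le C\big[\sigma+\max_a(r_a/d_a)^{1/2}\big]y,\qquad g^2\le C(D/|x|)^{1/2}y\quad(|x|\ge2D).\tag{10}$$

*Proof.* We have $y_a\le\frac32r_a/d_a^3$ and $\int y_a\le4\pi(2+\pi)r_a$. Use the second bound where $|x-x'|\ge d_a(x)/2$, and the first elsewhere. This gives (9).

If $d_b\ge d_a$, then $d_a+D_{ab}\le3d_b$. Assigning each term of $g^2$ to the nearer of its two holes therefore gives

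$$g^2\le2\sum_a\frac{r_a}{d_a^3}\Big[\frac{r_a}{d_a}+9\sum_{b\ne a}\frac{r_b}{D_{ab}}\frac{t_{ab}}{(1+t_{ab})^2}\Big].$$

Each term is a term of $y$ times a constant and either $(r_a/d_a)^{1/2}$ or $\sigma t_{ab}^{1/2}/(1+t_{ab})$. Both bounds in (10) follow. ∎

Let $[\,\cdot\,]$ be the Hölder seminorm of exponent $3/4$ on the part of $\Sigma$ within distance $\rho/4$ of a point.

**Lemma 3.** *For every $z$,*

$$\|u[z]-u_\infty\|_X\le C\|z\|,\qquad\rho^{3/4}[\nabla u[z]]\le Cg\|z\|.\tag{11}$$

*On the ball $d_a\le0.35Rr_a$,*

$$|\partial^ku_a^{\rm in}|\le C_k(R^{-1}+\sigma)(Rr_a)^{-k}\|z\|.\tag{12}$$

*Proof.* Bounded overlap gives $\sum|f_j|\le C\|z\|y$. By (9), the free potential of any subfamily of the $f_j$ is at most $CU\|z\|$, and its gradient is at most $Cg\|z\|$. Since $\rho y\le Cg$, the Calderón-Zygmund estimate gives the corresponding scaled $W^{2,12}$ bound. This implies the Hölder bound.

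In particular, $h_a-B_a\Gamma f_a$ has trace norm at most $C\|z\|$. By Lemma 1, it contributes $Cr_a\|z\|/d_a$ to the field, with the matching derivative bounds. Summing over $a$ proves (11).

On $d_a\le0.4Rr_a$ we have $\mathcal Lu_a^{\rm in}=0$, and the sources are at least $0.06Rr_a$ away. The weight $y_a$ thus contributes $C\|z\|/R$ to $u_a^{\rm in}$. Each $y_b$ and $P_b$ with $b\ne a$ contributes $Cr_b\|z\|/D_{ab}$. Interior estimates now give (12). ∎

**Fixed points and solutions.** A fixed point of $\Phi$ with positive $w,\alpha$ gives a solution, by construction and elliptic regularity.

Conversely, given a solution $u$, put $f_j=\omega_jF(u)$. The field $u-u_\infty-\sum G_jf_j$ decays and is annihilated by $\mathcal L$. Green's formula writes it as a sum of decaying solutions, one outside each sphere. This splitting is unique by Liouville's theorem. By Lemma 1 its terms are $P_ah_a$, and (4) then says that $z=\Phi(z)$.

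The same argument identifies the kernel of $I-\Phi'(z)$ with that of the linearized problem.

### B. Truncation errors

**Lemma 4.** *The map $\Phi$ is twice differentiable with $\|\Phi''\|\le C$. Also*

$$\|(\Pi_L-I)\Phi'(z)\|\le C_RL^{-1/5},$$

*so $\Phi'(z)$ is compact.*

*Proof.* By (11), $F(u[z])$ and its first two derivatives in $z$ are bounded by $Cg^2\le Cy$. The boundary part of $\Phi$ is affine. This proves the first claim.

Again by (11), the scaled $C^{3/4}$ norm of $\omega_jF'(u)\delta u$ is at most $C_R\|\delta z\|\min y$, the minimum being over patch $j$. Jackson's theorem approximates it with a relative error $C_RL^{-3/4}$. Applying $\Pi_L$ multiplies this error by $CL^{1/2}\ln L$.

On discarded patches, (10) gives a factor $C2^{-L/2}$. The boundary components have bounded derivatives of every order by (12). Their multipoles decay faster than any power, and Bernstein's inequality gives the $C^2$ estimate.

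Finally, each $\Pi_L\Phi'(z)$ has finite rank. ∎

**Lemma 5.** *If $z_*=\Phi(z_*)$ and $\kappa$ is small enough in terms of $C_R$, then*

$$\|(\Pi_L-I)z_*\|\le C_Re^{-cL},$$

*where $c>0$ depends only on $\kappa$.*

*Proof.* Appendix C shows that $u_*=u[z_*]$ satisfies, up to the boundary,

$$|\partial^ku_*|\le C^kk!\,g\,\rho^{1-k},\qquad k\ge1.\tag{13}$$

On a patch, write $r$ as an affine function of $\cos\tau$. Combine (5) and (13) with the Leibniz and Faà di Bruno formulas. The derivatives of order $k\le m$ of $\omega_jF(u_*)/\min y$, in $\tau$ and along rotations, are then at most $C_R(C_Rm)^k$.

Integrate by parts $m$ times in $\tau$, or apply the spherical Laplacian $m/2$ times. This bounds the Chebyshev or spherical harmonic component of degree $\ell$ by $C_R\ell(C_Rm/\ell)^m$. The error of the truncated series, and hence that of $\Pi_L$, is at most a fixed power of $L$ times $C_R(C_Rm/L)^m$.

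Choose $\kappa$ so that $C_Rm/L\le1/e$. The boundary components are analytic with uniform bounds and are treated in the same way. Discarded patches contribute $C2^{-L/2}$. ∎

### C. Convergence of the iteration

**Proposition 1.** *Let $z_*=\Phi(z_*)$. Suppose that $\|M\|\le C_0$ and*

$$\|\Phi'(z)-K_0\|\le\frac1{4C_0}\qquad\text{for }\|z-z_*\|\le\delta.\tag{14}$$

*For $L$ large in terms of $L_0,C_0,\delta,\kappa$ and $C_R$, the iterates (8) starting in this ball satisfy*

$$\|u[z^{(n)}]-u_*\|_X\le C'(2^{-n}+e^{-cL}).\tag{15}$$

*The constant $C'$ depends on the same quantities, but not on $L$ or $n$. The estimate persists if each step has an error $O(e^{-cL})$.*

*Proof.* The map (8) has derivative $M(\Pi_L\Phi'(z)-K_0)$. By (14) and Lemma 4, its norm is at most $1/2$ for large $L$. The map moves $z_*$ by $M(\Pi_L-I)z_*$, which Lemma 5 bounds. Hence

$$\|z^{(n+1)}-z_*\|\le\tfrac12\|z^{(n)}-z_*\|+C'e^{-cL}.$$

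The iterates stay in the ball, and (11) gives (15). ∎

## IV. Initial data for black holes

### A. Close binaries

**Theorem 1.** *Let $D_{ab}\ge4(r_a+r_b)$ and $R=3$. Let $u_*$ be any nondegenerate solution, for either type of boundary condition. There are constants $\delta,\kappa,L_0,c,C'$ such that, for all large $L$, estimate (15) holds whenever*

$$z^{(0)}\in Z_L,\qquad\|z^{(0)}-z_*\|\le\delta,\qquad K_0=\Pi_{L_0}\Phi'(z^{(0)}).$$

No smallness of $\sigma$ or $v$ is assumed. All the binaries in [4] satisfy the separation condition.

*Proof.* The operator $I-\Phi'(z_*)$ is injective by nondegeneracy, and $\Phi'(z_*)$ is compact. So it is invertible.

As $m\to\infty$, the windows converge uniformly to Lipschitz windows, to which the same argument applies. Hence the inverse is bounded uniformly for large $m$.

By Lemma 4, $\|\Phi'(z)-K_0\|\le C\delta+C_RL_0^{-1/5}$ on the ball. For small $\delta$ and large $L_0$, the operator $M$ therefore exists, is uniformly bounded, and satisfies (14). Apply Proposition 1. ∎

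### B. Many black holes

Let $u^S$ be the spherical single hole solution of Appendix B. Let $u_a^S$ be its copy with center $c_a$ and radius $r_a$, and put

$$u_{\rm sup}=u_\infty+\sum_a(u_a^S-u_\infty).$$

Appendix B proves the following.

**Proposition 2.** *For Dirichlet conditions, $u^S$ is nondegenerate for all $n_0,n_1>0$. For AH conditions it is nondegenerate for all $n_0>0$ outside a set with finitely many points in each bounded interval. In particular, it is nondegenerate for all small $n_0$.*

Let $h^S$ be $q_a-B_au_\infty$ with $\beta_a=0$. The starting guess is built from

$$z_0:\qquad f_a=\theta_aF(u_a^S),\qquad h_a=h^S,\qquad f_j=0\ \text{on ball patches}.$$

Define $K^\flat\delta z$ to equal $\theta_aF'(u_a^S)(G_a\delta f_a+P_a\delta h_a)$ on hole patch $a$, with all other components zero. After scaling, $K^\flat$ consists of $N$ copies of one block.

**Theorem 2.** *Suppose $u^S$ is nondegenerate. There are positive constants $\sigma_0,v_0,\delta_0,R,\kappa,L_0,L_1,c,C'$, depending only on $n_0$ (and $n_1$), with the following properties. For every $N\ge2$ and every configuration with $\sigma\le\sigma_0$ and $v\le v_0$:*

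*(i) There is exactly one solution $u_*$ with $\|u_*-u_{\rm sup}\|_X\le\delta_0$.*

*(ii) With $z^{(0)}=\Pi_{L_0}z_0$ and $K_0=\Pi_{L_0}K^\flat$, estimate (15) holds for all $L\ge L_1$.*

The ratios of radii and of separations are unrestricted. Bound orbits have speeds of order $\sigma^{1/2}$, so they are covered when $\sigma$ is small.

*Proof.* Take $R\ge9$ and $\sigma_0=R^{-2}$. Then $D_{ab}\ge R^2\max(r_a,r_b)$, so the patches are defined. As before, $C$ does not depend on $R$.

*Step 1: the block inverse.* On hole patch $a$ we have $t_{ab}\le\sigma d_a/r_a\le r_a/d_a$. The other holes contribute at most $C\sigma^3/r_a^2$ to $y$ and $C\sigma^2/r_a$ to $g$. Thus $y$ is comparable to $r_a^{3/2}d_a^{-7/2}$ there, and $g$ is comparable to $r_a/d_a^2$.

Consider a single hole of unit radius, with source norm $\sup r^{7/2}|f|$. Lemma 3 holds for it with $y=r^{-7/2}$. The operator $K^S=F'(u^S)G$ produces locally Hölder functions that are $O(r^{-4})$, so it is compact. By nondegeneracy, $I-K^S$ is invertible.

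Also $\|(1-\theta(r/R))K^S\|\le CR^{-1/2}$. Hence $I-\theta(r/R)K^S$ has a uniformly bounded inverse for large $R$, and this inverse preserves support in the patch. The variable $h_a$ enters $K^\flat$ triangularly. Therefore $\|(I-K^\flat)^{-1}\|\le C$.

*Step 2: the residual.* We claim that

$$\|\Phi(z_0)-z_0\|\le C(R^{-1/4}+v),\qquad\|\Phi'(z_0)-K^\flat\|\le CR^{-1/4}.\tag{16}$$

By Lemma 1, $u_a^S=u_\infty+G_aF(u_a^S)+P_ah^S$. The omitted source $(1-\theta_a)F(u_a^S)$ has single hole norm $O(R^{-1/2})$. So $\|u[z_0]-u_{\rm sup}\|_X\le CR^{-1/2}$.

The field $u_{\rm sup}$ differs by $O(\sigma)$ from $u_a^S$ for the nearest hole. Hence $w$ and $\alpha$ are bounded below on a ball of fixed radius about $z_0$.

Where $d_a\le R^{1/2}r_a$, only patch $a$ is present, and $\omega_a=1$. Equation (12) gives there

$$|u_a^{\rm in}|\le CR^{-1/2}\frac{r_a}{d_a}\|z\|,\qquad|\nabla u_a^{\rm in}|\le CR^{-1}\frac{r_a}{d_a^2}\|z\|.$$

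Apply this both to $z_0$ and to a variation $\delta z$. In this region the volume components in (16) are then $O(R^{-1/2})g^2$.

Where $d_a>R^{1/2}r_a$ for all $a$, each term is separately $O(g^2)$. By (10), this is $O(R^{-1/4})y$.

By (12), the boundary components in (16) are $O(R^{-1}+v)$ and $O(R^{-1})$, respectively. This proves the claim.

*Step 3: contraction.* For large $L_0$, the argument of Lemma 4 gives $\|K_0-K^\flat\|\le R^{-1/4}$. So $\|M\|\le C_0$, independently of large $R$.

Since $\|\Phi''\|\le C$, we can fix $\delta$, independent of large $R$, such that $\|\Phi'(z)-K_0\|\le1/(4C_0)$ for $\|z-z_0\|\le2\delta$. On this ball, $z\mapsto z+M(\Phi(z)-z)$ contracts by a factor $1/4$. By (16) it has a unique fixed point $z_*$ there, and

$$\|z_*-z_0\|\le C(R^{-1/4}+v)\le\delta/3$$

for large $R$ and small $v_0$. Enlarge $L_0$ so that $\|\Pi_{L_0}z_0-z_0\|\le\delta/3$. Proposition 1 then gives (ii).

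*Step 4: uniqueness.* We have $\|u_*-u_{\rm sup}\|_X\le C(R^{-1/4}+v)$.

Let $u$ be any solution with $\|u-u_{\rm sup}\|_X\le\delta_0$, and let $z$ be its fixed point. The two regions of Step 2 show that its sources differ from those of $z_0$ by $C(\delta_0+R^{-1/4})$. Equations (7) and (12) give $\|h_a-h^S\|\le Cv+C\|z\|/R$. Thus

$$\|z-z_0\|\le C(\delta_0+R^{-1/4}+v).$$

Choose $\delta_0$ small compared with $\delta$, and only then choose $R$ and $v_0$. It follows that $z=z_*$. This proves (i), and also shows that $u_*$ does not depend on $m$. ∎

### C. Operation count

We count operations on real numbers, including elementary functions. The values of $u^S$ and $\nabla u^S$ at the coarse nodes form a fixed table.

**Theorem 3.** *In the setting of Theorem 2, a field $u$ with $\|u-u_*\|_X\le\varepsilon\le1/2$ can be computed in at most*

$$C'N\Lambda^2\ln^8(1/\varepsilon)$$

*operations, with $C'$ depending only on $n_0$ (and $n_1$). The same bound holds in Theorem 1, with a constant depending on the solution.*

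*Proof.* Each retained cube contributes a fixed positive amount to $\int\rho^{-3}$. The number of patches is therefore $\mathcal N=O(N\Lambda+L)$.

The dyadic tree has $O(\Lambda+L)$ levels. At each level, a center $c_a$ forces the subdivision of $O(1)$ cubes. So the tree can be built from the top in $O(N(\Lambda+L))$ operations.

Steps 1 and 3 of the iteration cost $O(L^5)$ per patch. Step 4 costs no more, since $K_0$ consists of identical blocks of fixed size in Theorem 2 and has fixed rank in Theorem 1. The field of one patch has $O(L^3)$ terms inside the patch and $O(L^2)$ terms outside it.

For step 2, associate with a dyadic cube of side $\lambda$ the *cluster* of patches centered in it with $R_j\le\lambda$. These patches lie within $2\lambda$ of the center of the cube. Sample their total field on the concentric sphere of radius $4\lambda$ and expand it to order $L$. Continue it outward by the Dirichlet solutions of Appendix A. Forming all these expansions costs $O(\mathcal N(\Lambda+L)L^4)$.

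For a grid point $x$, descend the tree. Use the expansion of a cube if its center is at least $8\lambda$ from $x$. Otherwise, add directly the $O(1)$ patches of its cluster with $R_j>\lambda/2$, and visit its children. Only $O(1)$ cubes are visited per level, so one point costs $O((\Lambda+L)L^2)$.

It remains to bound the error of this summation. The strength $\mu$ of a cluster is the sum of its $\int|f_j|$ and, over its holes, of $r_a\|z\|$. Its field is analytic near the sampling sphere and is bounded there by $C\mu/\lambda$. At distance $d\ge8\lambda$, the errors in the field and its gradient are thus at most $Ce^{-cL}\mu/d$ and $Ce^{-cL}\mu/d^2$.

By (9), these errors sum to $Ce^{-cL}U$ and $Ce^{-cL}g$. They perturb $\Pi_L\Phi$ by at most $C_RL^3e^{-cL}$. Proposition 1 allows this after $c$ is reduced.

One iteration therefore costs $O(\mathcal N(\Lambda+L)L^5)$. Taking $n$ and $L$ of order $\ln(1/\varepsilon)$ gives the result. ∎

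## V. Discussion

For the black hole problems of [4], the observed second order convergence is replaced by a proved exponential rate. For well separated holes the result extends to any $N$, with an existence theorem and a cost linear in $N$ up to the factor $\Lambda^2$. The norm $X$ controls the metric and the extrinsic curvature up to the horizons. It also controls the $1/r$ terms, so the ADM and Komar masses have errors of at most $\varepsilon\sum r_a$.

The results have limits. We have not implemented the method, and we make no claim about its speed relative to existing codes at a given accuracy. The constants are not evaluated, rounding errors are not analyzed, and the exponent 8 is surely not optimal.

For close binaries, existence and nondegeneracy are hypotheses. Nondegeneracy fails at turning points, such as those found numerically for large spins [18]. We have not shown that the exceptional set in Proposition 2 is empty.

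Equations (3) and (4) can be used apart from the rest of the method. They remove the nonlinear boundary conditions from any solver of the IWM excision problem.

## Appendix A: Green's function for the horizon conditions

Take $r_a=1$. Let $Y$ be a spherical harmonic of degree $\ell$, and put $H^+=r^\ell Y$ and $H^-=r^{-\ell-1}Y$.

The exterior Dirichlet problem for $\Delta\beta+\frac13\nabla\,{\rm div}\,\beta=0$ has at most one decaying solution, by the energy identity. As in classical elasticity, it is solved by

$$\nabla H^-,\qquad x\times\nabla H^-,\qquad r^{1-2\ell}\nabla H^+-\frac{\ell(2\ell-1)}{14\ell+8}(r^2-1)\nabla H^-.\tag{A1}$$

The third field is checked using

$$\begin{aligned}\Delta(r^{1-2\ell}\nabla H^+)&=0,& {\rm div}(r^{1-2\ell}\nabla H^+)&=-\ell(2\ell-1)H^-,\\ \Delta[(r^2-1)\nabla H^-]&=-(4\ell+2)\nabla H^-,& {\rm div}[(r^2-1)\nabla H^-]&=-2(\ell+1)H^-.\end{aligned}$$

The boundary values of (A1) span the polynomial vector fields on the sphere. Write $\mathcal E[b]$ for the solution with boundary value $b$.

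On the sphere, $Ys=(\nabla H^+-\nabla H^-)/(2\ell+1)$. Hence $\beta=\mathcal E[Ys]$ has ${\rm div}\,\beta=-3\ell(2\ell-1)Y/(7\ell+4)$ there, and

$$(\mathbb L\beta)_{rr}=\tfrac43\,{\rm div}\,\beta-4Y=-t_\ell Y,\qquad t_\ell=\frac{8(\ell+1)(\ell+2)}{7\ell+4}.\tag{A2}$$

Now solve $\mathcal Lu=0$, $Bu=(h_1,h_2,h_3)$. The lapse is the harmonic extension of $h_2$, and $\beta=\mathcal E[h_3+n_0ws]$. For the degree $\ell$ part $w_\ell$ of $w$ on the sphere, the first boundary condition has the coefficient

$$-(\ell+2)+\frac{t_\ell}4=-\frac{(\ell+2)(5\ell+2)}{7\ell+4}\ne0.$$

Thus the solution is unique, and

$$w=-\sum_\ell\frac{7\ell+4}{(\ell+2)(5\ell+2)}\,r^{-\ell-1}\Big[h_1+\frac{(\mathbb L\mathcal E[h_3])_{rr}}{4n_0}\Big]_\ell.\tag{A3}$$

For the estimates we check the complementing condition. In the half space $x^1>0$, let $w=e^{i\xi\cdot x_\perp-|\xi|x^1}$. The bounded shift with boundary value $n_0we_1$ is $n_0(we_1-\frac17x^1\nabla w)$. On the boundary it has $(\mathbb L\beta)_{11}=-\frac87n_0|\xi|w$. The first component of $B$ therefore has symbol $-\frac57|\xi|\ne0$.

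The Agmon-Douglis-Nirenberg estimate [19] now applies. It bounds the local $W^{2,p}$ norm of $u$ by the $L^p$ norms of $\mathcal Lu$ and $u$ on a larger set, together with the trace norm of $Bu$.

Green's formula on $r=3/2$ controls the far field and gives the stated decay. Uniqueness and the usual compactness argument remove the $L^p$ norm of $u$ from the estimate. Density of the spherical harmonics then gives existence for all $h$. The Dirichlet case is the same, without (A3). This proves Lemma 1.

## Appendix B: The single black hole

### 1. Dirichlet conditions

Take $\psi=1+(n_1-1)/r$, $\alpha\psi=1+(n_0n_1-1)/r$ and $\beta=0$. In the linearized problem, $\delta\psi$ and $\delta(\alpha\psi)$ are harmonic with zero boundary values, so they vanish. Testing the shift equation with $\delta\beta$ gives $\mathbb L\delta\beta=0$. A decaying conformal Killing field is zero.

### 2. Apparent horizon conditions

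Write $n=n_0$ and take the horizon to have areal radius 1. The stationary maximal slices of the Schwarzschild metric [20], which solve this problem [3], have

$$\gamma=\frac{d\mathcal R^2}{\alpha^2}+\mathcal R^2d\Omega^2,\qquad\alpha^2=1-\frac1{\mathcal R}+\frac{n^2}{\mathcal R^4},\qquad\beta^{\mathcal R}=\frac{n\alpha}{\mathcal R^2}.$$

The extrinsic curvature is $K=n\mathcal R^{-3}(\gamma-3\hat s\hat s)$, where $\hat s$ is the physical unit normal. So $K^2:=K_{ij}K^{ij}=6n^2/\mathcal R^6$.

With $\eta=1/\mathcal R$, the isotropic radius is given by

$$\frac{r_a}r=\eta\exp\int_1^\eta\Big(\frac1\alpha-1\Big)\frac{d\eta'}{\eta'},\qquad w=r\eta,\qquad\beta^r=nw\eta^2,$$

and $r_a$ is fixed by $w\to1$. Hence $w,\alpha,\beta^r$ are analytic in $(r_a/r,n)$ on $[0,1]\times(0,\infty)$.

The compact operator $K^S$ of Sec. IV B therefore depends analytically on $n$. By the analytic Fredholm theorem, Proposition 2 follows once nondegeneracy is proved for all small $n$.

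*Linearized equations.* Let $n\le1/2$ and $\xi=1-\eta$. Then $n\le\alpha\le1$ and $\alpha^2\ge\xi$. For a linearized solution, put

$$\phi=\delta\psi/\psi,\qquad\nu=\delta\alpha/\alpha,\qquad b=\delta\beta,\qquad k^i{}_j=\psi^{-6}\delta(\psi^6K^i{}_j).$$

With $D_i$ the derivative of $\gamma$, Eqs. (1) and (2) give

$$\begin{gathered}-D^2\phi+K^2\phi=\tfrac14K\cdot k,\qquad D_i\big(\alpha^2D^i(\phi+\nu)\big)=\alpha^2\big(\tfrac74K\cdot k-7K^2\phi\big),\\ D_ik^{ij}=0,\qquad\frac{\mathbb Lb}{2\alpha}=k-(6\phi-\nu)K,\end{gathered}\tag{B1}$$

and, on the horizon,

$$\nu=0,\qquad b=-2n\phi\hat s,\qquad\hat s\cdot D\phi=-2n\phi-\tfrac14k_{\hat s\hat s}.\tag{B2}$$

By rotation invariance we may assume that $\phi$ has a single degree $\ell$. Define

$$E=\int(|D\phi|^2+K^2\phi^2)dV,\qquad J=\int\alpha^2|D\nu|^2dV,\qquad p^2=\oint_{\mathcal R=1}\phi^2d\Omega.$$

In this appendix $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the measure $\alpha\,dV$, and $C$ is independent of $n$ and $\ell$.

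*Preliminary bounds.* We have $E\ge\int\xi^{1/2}(\partial_\xi\phi)^2d\xi\,d\Omega$ and $J\ge\int\xi^{3/2}(\partial_\xi\nu)^2d\xi\,d\Omega$. Integrating inward from infinity gives $\oint\phi^2d\Omega\le2E$ and $\oint\nu^2d\Omega\le2\xi^{-1/2}J$ on every sphere. Hence

$$\|\phi K\|^2\le12n^2E,\qquad\|\phi K/\alpha\|^2\le24nE,\qquad\|\nu K\|^2\le24n^2J.\tag{B3}$$

Use $\partial_r\psi=-\psi(1-\alpha)/2r$ and $\psi^2r_a=1$ on the horizon. Integration by parts and the flat Dirichlet principle give

$$(\ell+1)p^2\le\int|\nabla(\psi\phi)|^2d^3x=\int\big(|D\phi|^2+\tfrac18K^2\phi^2\big)dV+\frac{1-n}2p^2.$$

Therefore $(\ell+\frac12)p^2\le E$.

*An extension of the boundary shift.* Let $b'=\mathcal E[\phi s]$ and $\tilde b=-2nr_ab'$. Then $\tilde b=b$ on the horizon. Put $A=\|\mathbb L\tilde b/2\alpha\|$.

By (A2), $\int|\mathbb Lb'|^2d^3x=2t_\ell r_ap^2$. Since $\psi$ decreases outward,

$$A^2\le2n\,t_\ell\,\bar\mu\,p^2\le8n\,\frac{\bar\mu\,t_\ell}{4\ell+2}\,E,$$

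where $\bar\mu\le1$ is the mean of $n/\alpha$ with weight $|\mathbb Lb'|^2$.

For $\ell\ge1$, the quantity $t_\ell/(4\ell+2)$ is decreasing and is at most $8/11$. For $\ell=0$, the weight is proportional to $r^{-6}$. Integrating $d\ln\mathcal R/d\ln r=\alpha\ge\xi^{1/2}$ gives $\alpha\ge(r-r_a)/(r+r_a)$. So $\bar\mu\to0$ as $n\to0$, by dominated convergence. For small $n$ and all $\ell$ we conclude that

$$A^2\le8n\cdot\tfrac8{11}E.\tag{B4}$$

*Energy estimate.* Since $k$ is divergence free,

$$\Big\langle k,\frac{\mathbb Lb}{2\alpha}\Big\rangle=\Big\langle k,\frac{\mathbb L\tilde b}{2\alpha}\Big\rangle=2n\oint\phi\,k_{\hat s\hat s}\,d\Omega.\tag{B5}$$

With (B1) and (B3), this gives $\|k\|\le A+Cn(\sqrt E+\sqrt J)$.

Testing the second equation of (B1) with $\nu$ gives $\sqrt J\le\sqrt E+Cn(\|k\|+n\sqrt E)$. For small $n$, therefore, $\|k\|\le A+Cn\sqrt E$.

Finally, test the first equation of (B1) with $\phi$. Using (B2) to (B5),

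$$E\le2np^2+\tfrac14\|\phi K/\alpha\|\,\|k\|+\frac{A\|k\|}{8n}\le\Big(\frac8{11}+C\sqrt n\Big)E.$$

Thus $E=0$ for small $n$. It follows in turn that $\phi$, $A$, $k$, $\nu$ and $\mathbb Lb$ vanish, and so $b=0$. This proves Proposition 2.

## Appendix C: Uniform analyticity

We prove (13) by the classical majorant argument (compare [21]), keeping track of uniformity. There are two cases, and $\tau$ denotes a small constant.

- *Near an interior point $x_0$.* Scale lengths so that $\rho(x_0)=1$, and put $\tilde u=(u-u(x_0))/g(x_0)$. Work in a ball of radius $\tau$ contained in $\Sigma$. Let $\tilde u_\lambda$ be the translates of $\tilde u$ in a fixed direction.
- *Near $S_a$.* Scale so that $r_a=1$, and put $\tilde u=u$. Work in the shell $1\le r<1+\tau$. Let $\tilde u_\lambda$ be the rotated fields about a fixed axis through $c_a$.

In both cases $|\tilde u|+|\nabla\tilde u|\le C$. The source is an analytic function of $(\tilde u,\nabla\tilde u)$ with uniform bounds, because $\rho g\le C$. Every $\tilde u_\lambda$ solves the same equation.

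Put $W_k=\partial_\lambda^k\tilde u_\lambda|_{\lambda=0}$. In the second case, for $k\ge1$, the field $W_k$ satisfies $BW_k=0$ after a rigid motion of size $Cv$ is subtracted.

Let $\zeta$ be the distance to the outer edge of the region, and define

$$a_k=\sup\zeta^k(|W_k|+|\nabla W_k|),\qquad b_k=\sup\zeta^k|\mathcal LW_k|.$$

The scaled local estimate of Appendix A gives, for $BW=0$,

$$|\nabla W(x)|\le C\big(t^{-1}\sup|W|+t\sup|\mathcal LW|\big),$$

with suprema over the points of $\Sigma$ within distance $t$ of $x$. Take $t=\zeta(x)/(k+1)$ and use $|W_k|\le C(|W_{k-1}|+|\nabla W_{k-1}|)$. This yields

$$a_k\le Ck\,a_{k-1}+C\tau b_k+C^k.$$

Let $\mathcal A(t)=\sum_{k=1}^{\bar k}a_kt^k/k!$. By the Faà di Bruno formula, there is a uniform $c_1>0$ such that $\sum_{k=1}^{\bar k}b_kt^k/k!\le C\mathcal A(t)$ whenever $\mathcal A(t)\le c_1$. In that range, and for $t\le1$,

$$\mathcal A\le Ct(1+\mathcal A)+C\tau\mathcal A.$$

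For small $\tau$ and $t\le t_0$, this implies $\mathcal A\le c_1/2$. By continuity from $t=0$, we get $\mathcal A(t_0)\le c_1$ for every $\bar k$. Hence $a_k\le c_1k!\,t_0^{-k}$.

The direction or axis was arbitrary. In the interior, polarization gives (13).

Near $S_a$, polarization shows that $u$ and $\nabla u$ are uniformly analytic along each sphere with $1\le r\le1+\tau/2$. These spheres are noncharacteristic, so Eq. (3) determines all remaining derivatives from the tangential ones. The Cauchy-Kovalevskaya majorants bound them by $C^kk!$. This completes the proof of (13).

## References

[1] B. Brügmann et al., arXiv:2612.32178.

[2] J. Isenberg, Int. J. Mod. Phys. D 17, 265 (2008); J. R. Wilson and G. J. Mathews, in *Frontiers in Numerical Relativity* (Cambridge University Press, 1989).

[3] G. B. Cook and H. P. Pfeiffer, Phys. Rev. D 70, 104016 (2004).

[4] K. Uryū and A. Tsokaros, Phys. Rev. D 85, 064014 (2012), arXiv:1108.3065.

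[5] H. Komatsu, Y. Eriguchi and I. Hachisu, Mon. Not. R. Astron. Soc. 237, 355 (1989).

[6] K. Uryū, A. Tsokaros and P. Grandclément, arXiv:1210.5811; L. Boukas, A. Tsokaros and K. Uryū, arXiv:2312.15328.

[7] H. P. Pfeiffer et al., Comput. Phys. Commun. 152, 253 (2003); M. Ansorg, arXiv:gr-qc/0505059; P. Grandclément, J. Comput. Phys. 229, 3334 (2010); N. L. Vu et al., Phys. Rev. D 105, 084027 (2022).

[8] M. Ansorg, B. Brügmann and W. Tichy, Phys. Rev. D 70, 064011 (2004); F. De Ceuster and T. G. F. Li, arXiv:2609.10173.

[9] P. Galaviz, B. Brügmann and Z. Cao, arXiv:1004.1353.

[10] D. Maxwell, arXiv:gr-qc/0307117; S. Dain, Class. Quantum Grav. 21, 555 (2004); S. Dain, J. L. Jaramillo and B. Krishnan, arXiv:gr-qc/0412061.

[11] B. Aksoylu, D. Bernstein, S. Bond and M. Holst, arXiv:0801.3142.

[12] H. Ugail, arXiv:2612.04383.

[13] A. D. Becke and R. M. Dickson, J. Chem. Phys. 89, 2993 (1988); E. Gourgoulhon et al., Phys. Rev. D 63, 064029 (2001).

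[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sec. 1.4.

[15] H. Brakhage, Numer. Math. 2, 183 (1960); K. Atkinson, Numer. Math. 22, 17 (1973).

[16] J. Barnes and P. Hut, Nature 324, 446 (1986); L. Greengard and V. Rokhlin, J. Comput. Phys. 73, 325 (1987); C. R. Anderson, SIAM J. Sci. Stat. Comput. 13, 923 (1992).

[17] I. H. Sloan and R. S. Womersley, J. Approx. Theory 103, 91 (2000); M. Reimer, J. Approx. Theory 104, 272 (2000).

[18] G. Lovelace, R. Owen, H. P. Pfeiffer and T. Chu, arXiv:0805.4192.

[19] S. Agmon, A. Douglis and L. Nirenberg, Commun. Pure Appl. Math. 17, 35 (1964).

[20] F. Estabrook et al., Phys. Rev. D 7, 2814 (1973).

[21] C. B. Morrey, Amer. J. Math. 80, 198 and 219 (1958).
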